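\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\renewcommand{\mathcal}{\mathscr}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\epsilon}

\newtheorem{stat}{Statement}[section]
\newtheorem{prop}[stat]{Proposition}
\newtheorem{thm}[stat]{Theorem}
\newtheorem{lem}[stat]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[stat]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Density bounds and hitting probabilities for systems of non-linear stochastic heat equations, without Malliavin calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dalang, Khoshnevisan and Nualart on the one-point and two-point densities of a system of stochastic heat equations with multiplicative space-time white noise, and hence of their bounds on hitting probabilities. Freezing the diffusion coefficient on short time intervals approximates the solution by mixtures of Gaussian vectors. Minkowski's inequality shows that, for large $p$, the $p$-th roots of the densities of these mixtures converge uniformly, and all the estimates follow from this. The proof gives the two-point bound with its sharp exponent. Apart from uniform ellipticity, it only requires the coefficients to be bounded and Lipschitz.
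\end{abstract}

\noindent{\it AMS subject classifications:} Primary: 60H15, 60J45; Secondary: 60G60.

\noindent{\it Key words and phrases.} Hitting probabilities, stochastic heat equation, density estimates, Gaussian mixtures.

\section{Introduction and main results}

Fix $T>0$, and let $\dot W^1,\ldots,\dot W^d$ be independent space-time white noises on $[0,T]\times[0,1]$. We study the solution $u=(u_1,\ldots,u_d)$ of the system
\begin{equation}\label{e1}
\frac{\partial u_i}{\partial t}(t,x)=\frac{\partial^2u_i}{\partial x^2}(t,x)
+\sum_{j=1}^d\sigma_{ij}(u(t,x))\dot W^j(t,x)+b_i(u(t,x)),\qquad 1\le i\le d,
\end{equation}
started from $u(0,\cdot)=0$, with Neumann conditions at $x=0$ and $x=1$.

\textsc{Dalang, Khoshnevisan and Nualart} \cite{DKN09} bounded the probability that $u$ visits a compact set, from below by a capacity and from above by a Hausdorff measure. By the general criteria of \cite{DKN07}, such bounds follow from estimates on the densities of $u(t,x)$ and of $(u(s,y),u(t,x))$. These estimates form Theorem 1.1 of \cite{DKN09}, whose proof occupies most of that paper. Our aim is to prove them by elementary means.

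The earlier proofs use Malliavin calculus. In \cite{DKN09}, the one-point upper and lower bounds are adapted from \textsc{Bally and Pardoux} \cite{BP} and \textsc{Kohatsu-Higa} \cite{KH}. The two-point bound requires Sobolev estimates on the inverse of a degenerating $2d\times2d$ Malliavin matrix, whose cofactors, small eigenvalues and large eigenvalues are studied separately. \textsc{Dalang and Pu} \cite{DP} refined this analysis and obtained the sharp exponent in the two-point bound.

We work under the following hypotheses, where $|\cdot|$ is the Euclidean norm.
\begin{itemize}
\item[{\bf H1}] The functions $\sigma=(\sigma_{ij})$ and $b=(b_i)$ are bounded and globally Lipschitz.
\item[{\bf H2}] There is $\rho>0$ such that $|\sigma(z)\xi|\ge\rho|\xi|$ for all $z,\xi\in\R^d$.
\end{itemize}
In \cite{DKN09}, the coefficients are also required to have bounded derivatives of every order. Given two points $(s,y)$ and $(t,x)$, we write
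\[
\Delta:=|t-s|^{1/2}+|x-y|.
\]

\begin{thm}\label{t1}
Assume {\bf H1} and {\bf H2}, and let $I\subset(0,T]$ be a compact interval. There are constants $c,C\in(0,\infty)$ with the following properties.
\begin{itemize}
\item[\textnormal{(a)}] For $t\in(0,T]$ and $x\in[0,1]$, the vector $u(t,x)$ has a continuous density $p_{t,x}$, and for all $z\in\R^d$,
\[
p_{t,x}(z)\le Ct^{-d/4}\exp\Bigl(-\frac{|z|^2}{Ct^{1/2}}\Bigr).
\]
In particular, $p_{t,x}(z)$ is bounded over $(t,x,z)\in I\times[0,1]\times\R^d$.
\item[\textnormal{(b)}] For $t\in(0,T]$, $x\in[0,1]$ and $z\in\R^d$,
\[
p_{t,x}(z)\ge ct^{-d/4}\exp\Bigl(-\frac{|z|^2}{ct^{1/2}}\Bigr).
\]
\item[\textnormal{(c)}] For distinct points $(s,y)$ and $(t,x)$ of $I\times[0,1]$, the vector $(u(s,y),u(t,x))$ has a density $p_{s,y;\,t,x}$ such that for all $z_1,z_2\in\R^d$,
\begin{equation}\label{twopoint}
p_{s,y;\,t,x}(z_1,z_2)\le C\Delta^{-d/2}\exp\Bigl(-\frac{|z_1-z_2|^2}{C\Delta}\Bigr).
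\end{equation}
\end{itemize}
\end{thm}

\begin{rema}
This contains all four parts of \cite[Theorem 1.1]{DKN09}. Part (c) there is \eqref{twopoint} with $\Delta^{-(d+\eta)/2}$, $\eta>0$, in place of $\Delta^{-d/2}$; it follows because $\Delta$ is bounded. Part (d) there is the case $s=t$ of \eqref{twopoint}. The right-hand side of \eqref{twopoint} is continuous, so any continuous version of the density, such as the one used in \cite{DKN09}, satisfies the bound at every point. We neither use nor prove smoothness of the densities.
\end{rema}

The idea of the proof is as follows. If the diffusion coefficient is frozen on the time interval $[t-h^4,t]$, then $u(t,x)$ becomes conditionally Gaussian, with standard deviation of order $h$. The error is of order $h^2$ in every $L^p(\Omega)$, so the relative error is a positive power of $h$. We would like to compare the densities of the approximations at scales $h$ and $h/2$, and to sum over dyadic $h$. In dimension $n$, a direct comparison in the supremum norm loses a volume factor $h^{-n}$, which is too large. We compare the $p$-th roots of the densities instead. The loss is then $h^{-n/p}$, and the series converges when $p$ is large.

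Several ingredients are borrowed. Our frozen coefficient is the one in \cite{KH}. Obtaining a density from a one-step Gaussian approximation is an idea of \textsc{Fournier and Printems} \cite{FP}, who proved absolute continuity for \eqref{e1} with $d=1$ in this way. It was developed in Besov spaces by \textsc{Debussche and Romito} \cite{DR} and \textsc{Romito} \cite{R}, and through interpolation by \textsc{Bally and Caramellino} \cite{BC}. These are the works closest to ours in method. \textsc{Li and Milesis} \cite{LM} also combine freezing with a sum over scales, in order to study spatial averages. Roots of densities occur in proofs of boundedness by Sobolev embedding; see \textsc{Shigekawa} \cite{S}. The chaining in Section \ref{sec5} is classical for heat kernels (see \textsc{Fabes and Stroock} \cite{FS}) and also underlies \cite{KH}. The test function in Lemma \ref{gram} is a standard device for proving local nondeterminism; see \textsc{Pitt} \cite{P}. What appears to be new is the criterion of Section \ref{sec3}, which turns the one-step approximation into pointwise upper and lower bounds in any dimension.

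The paper is arranged as follows. Section \ref{sec2} derives the hitting estimates from Theorem \ref{t1}. Section \ref{sec3} proves the density criterion. Parts (a), (b) and (c) of Theorem \ref{t1} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}, and the Appendix contains three standard bounds on the Green kernel. No result of \cite{DKN09} is used.

To state the hitting estimates, let ${\rm K}_\beta(r)$ equal $r^{-\beta}$ if $\beta>0$, $\log(N_0/r)$ if $\beta=0$, and $1$ if $\beta<0$. Here $N_0$ is a large constant, as in \cite{DKN07}. For a compact set $A\subset\R^d$, put
\[
{\rm Cap}_\beta(A):=\Bigl[\inf_\mu\iint{\rm K}_\beta(|z-z'|)\,\mu(dz)\,\mu(dz')\Bigr]^{-1},
\]
where $\mu$ ranges over the probability measures on $A$. Let $\mathcal H_\beta$ be $\beta$-dimensional Hausdorff measure, with $\mathcal H_\beta\equiv\infty$ if $\beta<0$.

\begin{thm}\label{t2}
Assume {\bf H1} and {\bf H2}. Let $I\subset(0,T]$ and $J\subset[0,1]$ be compact intervals of positive length, and let $M,\eta>0$. Let $(R,Q)$ be one of the pairs
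\begin{equation}\label{pairs}
(I\times J,\,6),\qquad(\{t\}\times J,\,2),\qquad(I\times\{x\},\,4),
\end{equation}
where $t\in I$ and $x\in J$. There are $c,C\in(0,\infty)$, not depending on $t$ or $x$, such that for every compact $A\subset[-M,M]^d$,
\[
c\,{\rm Cap}_{d-Q}(A)\le\P\{u(R)\cap A\ne\varnothing\}\le C\,\mathcal H_{d-Q-\eta}(A).
\]
The lower bound also holds with $d-Q+\eta$ in place of $d-Q$.
\end{thm}

This contains \cite[Theorem 1.2]{DKN09}. For smooth coefficients, the lower bounds without $\eta$ are in \cite{DP}. \textsc{Dalang, D.~Nualart and Pu} \cite{DNP} have removed $\eta$ from the upper bound for systems with independent components on the line. We do not address that question.

\section{Proof of Theorem \ref{t2} (assuming Theorem \ref{t1})}\label{sec2}

We begin with the mild form of \eqref{e1}. Let $(\F_t)$ be the completed filtration of the noise, and let $G_t(x,v)$ be the Neumann heat kernel on $[0,1]$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2([0,T]\times[0,1])$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. For a nonrandom $\phi\in L^2([0,T]\times[0,1])$, define
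\[
X(\phi):=\int_0^T\!\!\int_0^1\phi(q,v)\,\sigma(u(q,v))\,W(dq,dv)+\int_0^T\!\!\int_0^1\phi(q,v)\,b(u(q,v))\,dv\,dq.
\]
We also set
\[
G^{t,x}(q,v):=1_{\{q<t\}}G_{t-q}(x,v),\qquad \phi_{[r,s]}(q,v):=1_{\{r\le q\le s\}}\phi(q,v).
\]
The solution of \eqref{e1}, in the sense of \textsc{Walsh} \cite[Chapter 3]{W}, is the continuous adapted random field such that $u(t,x)=X(G^{t,x})$ for all $(t,x)$. It satisfies
\begin{equation}\label{holder}
\|u(t,x)-u(s,y)\|_p\le C_p\,\Delta^{1/2}\qquad\text{for all }p>1.
\end{equation}
This well-known bound \cite{BMS} also follows from Lemma \ref{freeze}(a) and \eqref{G3} below.

As in \cite{DKN09}, we pass from densities to hitting probabilities by the following result on general random fields. It plays no role in the proof of Theorem \ref{t1}.

\begin{thm}\label{general}\textnormal{\cite[Theorems 2.1, 3.1 and 3.3]{DKN07}}
Let $U$ be a continuous $\R^d$-valued random field on $I\times J$ such that each $U(t,x)$ has a density. Let $M>0$, and let $(R,Q)$ be as in \eqref{pairs}.
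\begin{itemize}
\item[\textnormal{(i)}] Suppose that on each bounded subset of $\R^d$, these densities have a positive lower bound, uniformly in $(t,x)$. Suppose also that for some $\beta,C>0$ and all $(s,y)\ne(t,x)$, the vector $(U(s,y),U(t,x))$ has a density bounded by $C\Delta^{-\beta/2}\exp(-|z_1-z_2|^2/(C\Delta))$. Then
\[
\P\{U(R)\cap A\ne\varnothing\}\ge a\,{\rm Cap}_{\beta-Q}(A).
\]
\item[\textnormal{(ii)}] Suppose that the densities of the $U(t,x)$ are uniformly bounded and that $U$ satisfies \eqref{holder}. Then for each $\beta\in(0,d)$,
\[
\P\{U(R)\cap A\ne\varnothing\}\le a'\,\mathcal H_{\beta-Q}(A).
\]
\end{itemize}
Here $A$ is any compact subset of $[-M,M]^d$, and $a,a'\in(0,\infty)$ do not depend on $A$ or $R$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{t2}]
By Theorem \ref{t1}(b) and (c), part (i) applies to $u$ with $\beta=d$, and also with $\beta=d+\eta$. This gives the lower bounds. The upper bound is trivial if $\eta\ge d$. Otherwise, Theorem \ref{t1}(a) and \eqref{holder} allow us to apply part (ii) with $\beta=d-\eta$.
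\end{proof}

\section{Densities of limits of Gaussian mixtures}\label{sec3}

In this section, random vectors take values in $\R^n$, and
\[
p:=12n.
\]
We fix $K\ge1$. The positive constants $c$ and $C$ depend only on $n$ and $K$.

Let $\Gamma$ be a nonrandom positive definite matrix. We call $U$ a \emph{Gaussian mixture above $\Gamma$} if, conditionally on some $\sigma$-field, $U$ is Gaussian with covariance matrix at least $\Gamma$, in the sense of quadratic forms. If $g$ is the conditional density, then $U$ has the density $f_U(z):=\E[g(z)]$.

\begin{lem}\label{root}
Let $U$ and $V$ be Gaussian mixtures above $K^{-1}\Id$.
\begin{itemize}
\item[\textnormal{(a)}] The function $f_U^{1/p}$ is bounded by $C$ and is $C$-Lipschitz.
\item[\textnormal{(b)}] If $\|U-V\|_p\le\e^3$ with $0<\e\le K$, then $\sup|f_U^{1/p}-f_V^{1/p}|\le C\e$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $m$ and $\Sigma$ are the conditional mean and covariance of $U$, then
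\[
g(z)^{1/p}=\det(2\pi\Sigma)^{-1/(2p)}\exp\Bigl(-\frac{|\Sigma^{-1/2}(z-m)|^2}{2p}\Bigr).
\]
Since $\Sigma\ge K^{-1}\Id$, this function is a.s.\ bounded by $C$ and $C$-Lipschitz. By Minkowski's inequality, so is $f_U(z)^{1/p}=\|g(z)^{1/p}\|_p$.

(b) Choose a Lipschitz function $\psi\ge0$, supported in the unit ball, with $\int\psi^p=1$. Fix $z\in\R^n$ and put $\psi_\e(w):=\e^{-n/p}\psi((w-z)/\e)$. Then $\|\psi_\e(U)\|_p^p=\int\psi_\e^pf_U$ is a weighted average of $f_U$ over the ball of radius $\e$ about $z$. Hence, by (a),
\[
\bigl|\,\|\psi_\e(U)\|_p-f_U(z)^{1/p}\bigr|\le C\e.
\]
The same holds for $V$. Finally, by Minkowski's inequality again,
\[
\bigl|\,\|\psi_\e(U)\|_p-\|\psi_\e(V)\|_p\bigr|\le C\e^{-1-n/p}\|U-V\|_p\le C\e.\qedhere
\]
\end{proof}

In the next result, different coordinates may be smoothed at different scales. This freedom is needed only for the two-point density. On a first reading, one may take $S_h=h\,\Id$.

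\begin{prop}\label{criterion}
Let $0<\kappa\le K$ and $\lambda_1,\ldots,\lambda_n\ge1$, and set
\[
S_h:={\rm diag}(1\wedge\lambda_1h,\ldots,1\wedge\lambda_nh).
\]
Let $Z$ be a random vector. Suppose that for each $h\in\{1,\frac12,\frac14,\ldots\}$, there is a Gaussian mixture $Z_h$ above $K^{-1}S_h^2$ such that
\begin{equation}\label{error}
\|S_h^{-1}(Z-Z_h)\|_p\le\kappa h^{1/2}.
\end{equation}
Then $Z$ has a continuous density $f$, and for all $z\in\R^n$,
\begin{align}
|f(z)^{1/p}-f_{Z_1}(z)^{1/p}|&\le C\kappa^{1/3},\label{close}\\
f(z)&\le C\,\P\{|Z-z|\le1\}^{6/13}.\label{mass}
\end{align}
The constant $C$ does not depend on $\kappa$ or on the $\lambda_i$.
\end{prop}

\begin{proof}
Write $F_h:=f_{Z_h}^{1/p}$. Note that $S_1=\Id$, $h\,\Id\le S_h\le\Id$ and $\frac12S_h\le S_{h/2}\le S_h$. Therefore $U:=S_h^{-1}Z_h$ and $V:=S_h^{-1}Z_{h/2}$ are Gaussian mixtures above $(4K)^{-1}\Id$, and $\|U-V\|_p\le2\kappa h^{1/2}$. Moreover,
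\[
F_h(z)=(\det S_h)^{-1/p}f_U(S_h^{-1}z)^{1/p},\qquad(\det S_h)^{-1/p}\le h^{-n/p}=h^{-1/12},
\]
and the same formula gives $F_{h/2}$ in terms of $f_V$. Lemma \ref{root}, with $4K$ in place of $K$, shows that $F_1\le C$, that $F_h$ is $Ch^{-13/12}$-Lipschitz, and that
\[
\sup|F_h-F_{h/2}|\le Ch^{-1/12}(\kappa h^{1/2})^{1/3}=C\kappa^{1/3}h^{1/12}.
\]
Summing over dyadic scales, we see that $F_h$ converges uniformly to a continuous function $F\le C$, with
\begin{equation}\label{rate}
\sup|F-F_h|\le C\kappa^{1/3}h^{1/12}.
\end{equation}
Thus $f_{Z_h}\to f:=F^p$ uniformly, while $Z_h\to Z$ in $L^p$ by \eqref{error}. Testing against continuous functions with compact support shows that $f$ is the density of $Z$. The case $h=1$ of \eqref{rate} is \eqref{close}.

It remains to prove \eqref{mass}. By \eqref{rate} and the Lipschitz bound on $F_h$, there is a constant $C_0=C_0(n,K)\ge\sup F$ such that
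\[
|F(z')-F(z)|\le C_0h^{1/12}\qquad\text{whenever }|z'-z|\le h^{7/6}.
\]
Suppose that $F(z)>0$, and take the largest dyadic $h$ with $C_0h^{1/12}\le F(z)/2$. Then $cF(z)^{12}\le h\le1$, and $F\ge F(z)/2$ on the ball of radius $h^{7/6}$ about $z$. Consequently,
\[
\P\{|Z-z|\le1\}\ge cF(z)^{p+14n}=cf(z)^{13/6}.\qedhere
\]
\end{proof}

\section{Existence, continuity and upper bound for the one-point density}\label{sec4}

From now on, $c$ and $C$ depend only on $d$, $T$, $\sigma$ and $b$, and in Section \ref{sec62} also on $I$. A subscript indicates further dependence. We write $\asymp$ for two-sided bounds with such constants.

For $r\le q$, let
\[
u^r(q,v):=X(G^{q,v}_{[0,r]})
\]
be the part of $u(q,v)$ produced before time $r$. This field is $\F_r$-measurable, and we use a jointly measurable version of it. If $\phi$ vanishes before time $r$, we define the frozen integral
\[
X^r(\phi):=\int_r^T\!\!\int_0^1\phi(q,v)\,\sigma(u^r(q,v))\,W(dq,dv).
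\]

\begin{lem}\label{freeze}
Let $0\le r<r'\le T$ and $p\ge2$, and let $\phi$ and $\phi'$ vanish outside $[r,r']\times[0,1]$.
\begin{itemize}
\item[\textnormal{(a)}] $\P\{|X(\phi)|>a\|\phi\|\}\le Ce^{-a^2/C}$ for all $a\ge0$. In particular, $\|X(\phi)\|_p\le C_p\|\phi\|$.
\item[\textnormal{(b)}] $\|X(\phi)-X^r(\phi)\|_p\le C_p(r'-r)^{1/4}\|\phi\|$.
\item[\textnormal{(c)}] Given $\F_r$, the vector $(X^r(\phi),X^r(\phi'))$ is centered Gaussian, and for $\alpha,\beta\in\R^d$,
\[
{\rm Var}\bigl(\alpha\cdot X^r(\phi)+\beta\cdot X^r(\phi')\,\big|\,\F_r\bigr)\asymp\sum_{i=1}^d\|\alpha_i\phi+\beta_i\phi'\|^2.
\]
\end{itemize}
These statements hold, with the same constants, under $\P(\cdot\,|\,A)$ for any $A\in\F_r$ with $\P(A)>0$.
\end{lem}

\begin{proof}
Under $\P(\cdot\,|\,A)$, the noise after time $r$ is still a white noise for the filtration $(\F_q)_{q\ge r}$. The following arguments therefore apply to this measure as well.

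(a) The drift term in $X(\phi)$ is at most $C(r'-r)^{1/2}\|\phi\|$, by the Cauchy--Schwarz inequality. Each coordinate of the stochastic integral is the final value of a continuous martingale whose quadratic variation is at most $\nu:=C\|\phi\|^2$. By the exponential martingale inequality, its absolute value exceeds $a\sqrt\nu$ with probability at most $2e^{-a^2/2}$.

(b) For $q\in[r,r']$, we have $u(q,v)-u^r(q,v)=X(G^{q,v}_{[r,q]})$. By (a) and \eqref{G1}, this has $L^p$-norm at most $C_p(r'-r)^{1/4}$. Since $\sigma$ is Lipschitz, the inequalities of Burkholder and Minkowski give
\begin{align*}
\Bigl\|\iint\phi\,[\sigma(u)-\sigma(u^r)]\,dW\Bigr\|_p^2
&\le C_p\iint\phi(q,v)^2\,\|u(q,v)-u^r(q,v)\|_p^2\,dv\,dq\\
&\le C_p(r'-r)^{1/2}\|\phi\|^2.
\end{align*}
The drift term was bounded in (a).

(c) The integrands are $\F_r$-measurable, and the noise after time $r$ is independent of $\F_r$. The conditional law is therefore centered Gaussian, and the variance in question is $\iint|\sigma(u^r)^{\sf T}(\phi\,\alpha+\phi'\beta)|^2\,dv\,dq$. By {\bf H1} and {\bf H2}, the singular values of $\sigma$, and hence those of $\sigma^{\sf T}$, lie in $[\rho,C]$.
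\end{proof}

We now apply the criterion to the part of $u(t,x)$ produced during an arbitrary time interval.

\begin{prop}\label{step}
There are constants $c,C,\e_0>0$ with the following property. Let $0\le r<r'\le t\le T$, $x\in[0,1]$, and $A\in\F_r$ with $\P(A)>0$. Put
\[
\phi:=G^{t,x}_{[r,r']},\qquad Z:=X(\phi)/\|\phi\|.
\]
Then under $\P(\cdot\,|\,A)$, the vector $Z$ has a continuous density $f$, and
\begin{itemize}
\item[\textnormal{(a)}] $f(z)\le Ce^{-|z|^2/C}$ for all $z\in\R^d$;
\item[\textnormal{(b)}] if $\|\phi\|\le\e_0$, then $f(z)\ge c$ for $|z|\le2$.
\end{itemize}
\end{prop}

\begin{proof}
We work under $\P(\cdot\,|\,A)$, with $n=d$ and $p=12d$. For $h\in(0,1]$, choose $r_h\in[r,r')$ such that $\|\phi_{[r_h,r']}\|=h\|\phi\|$. Then $r_1=r$, and $r'-r_h\le h^2\|\phi\|^2$ by \eqref{G1}. Define
\[
Z_h:=\frac{X(\phi_{[r,r_h]})+X^{r_h}(\phi_{[r_h,r']})}{\|\phi\|}.
\]
By Lemma \ref{freeze}(c), $Z_h$ is Gaussian given $\F_{r_h}$, with covariance between $ch^2\Id$ and $Ch^2\Id$. By Lemma \ref{freeze}(b),
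\[
\|h^{-1}(Z-Z_h)\|_p\le C(r'-r_h)^{1/4}\le C\|\phi\|^{1/2}h^{1/2}.
\]
Since $\|\phi\|\le C$, Proposition \ref{criterion} applies with $S_h=h\,\Id$, $\kappa=C\|\phi\|^{1/2}$ and a fixed $K$. Part (a) follows from \eqref{mass}, because $\P\{|Z|\ge|z|-1\}\le Ce^{-|z|^2/C}$ by Lemma \ref{freeze}(a).

For (b), note that $Z_1$ is conditionally \emph{centered} Gaussian, with covariance between $c\,\Id$ and $C\,\Id$. So $f_{Z_1}(z)\ge c_1>0$ for $|z|\le2$. For such $z$, \eqref{close} gives $f(z)^{1/p}\ge c_1^{1/p}-C\|\phi\|^{1/6}$, and it suffices to take $\e_0$ small.
\end{proof}

We will use Proposition \ref{step} in the following form. For every $\F_r$-measurable random vector $Y$ and every Borel set $B$,
\begin{align}
\P\{(Y,Z)\in B\}&\le C\,\E\int_{\R^d}1_B(Y,z)\,e^{-|z|^2/C}\,dz,\label{above}\\
\P\{(Y,Z)\in B\}&\ge c\,\E\int_{|z|\le2}1_B(Y,z)\,dz\qquad\text{if }\|\phi\|\le\e_0.\label{below}
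\end{align}
For a product $B=B_1\times B_2$, take $A=\{Y\in B_1\}$. The inequalities extend to finite disjoint unions of products, and then to all $B$ by the monotone class theorem.

\begin{proof}[Proof of Theorem \ref{t1}(a)]
Apply Proposition \ref{step}(a) with $r=0$, $r'=t$ and $A=\Omega$. Then $u(t,x)=\|G^{t,x}\|Z$, and $\|G^{t,x}\|^2\asymp t^{1/2}$ by \eqref{G1} and \eqref{G2}.
\end{proof}

\section{The lower bound on the one-point density}\label{sec5}

We join $0$ to $z$ by steps that are short enough for \eqref{below} to apply.

\begin{proof}[Proof of Theorem \ref{t1}(b)]
Put $\nu:=\|G^{t,x}\|^2\asymp t^{1/2}$, and let
\[
N:=\Bigl\lceil\frac{\nu}{\e_0^2}+\frac{|z|^2}{\nu}\Bigr\rceil,\qquad\e:=(\nu/N)^{1/2}.
\]
Then $\e\le\e_0$ and $|z|/N\le\e$. Choose $0=r_0<\cdots<r_N=t$ such that $\|G^{t,x}_{[r_{j-1},r_j]}\|=\e$ for every $j$, and set
\[
Y_j:=X(G^{t,x}_{[0,r_j]}),\qquad z_j:=jz/N,\qquad A_j:=\{|Y_j-z_j|\le\e/2\}.
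\]
Thus $\P(A_0)=1$ and $Y_N=u(t,x)$. Let $0<\delta\le\e/2$. On $A_{j-1}$, the ball of radius $\delta$ about $z_j$ lies within distance $2\e$ of $Y_{j-1}$. Hence \eqref{below}, with $Y=Y_{j-1}$ and $Z=(Y_j-Y_{j-1})/\e$, gives
\[
\P\{|Y_j-z_j|\le\delta\}\ge c\,(\delta/\e)^d\,\P(A_{j-1}).
\]
Taking $\delta=\e/2$ and iterating, we find that $\P(A_{N-1})\ge e^{-CN}$. Now take $j=N$ and let $\delta\downarrow0$. Since $p_{t,x}$ is continuous,
\[
p_{t,x}(z)\ge c\,\e^{-d}e^{-CN}.
\]
This proves (b), because $\e\le Ct^{1/4}$ and $N\le C+C|z|^2/t^{1/2}$.
\end{proof}

\section{The upper bound on the two-point density}\label{sec6}

By symmetry, we may assume that $s\le t$. Put $D:=G^{t,x}-G^{s,y}$, so that $u(t,x)-u(s,y)=X(D)$.

\subsection{A deterministic estimate}

After freezing, nondegeneracy reduces to the following property of the heat kernel.

\begin{lem}\label{gram}
Let $0\le r<s\le t\le T$ and $x,y\in[0,1]$, with $\Delta>0$. Put $\ell:=\min\{(s-r)^{1/2},\Delta,1\}$. Then $\|D_{[r,s]}\|^2\le C\ell$, and for all $\alpha,\beta\in\R$,
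\begin{equation}\label{lnd}
\|(\alpha G^{s,y}+\beta D)_{[r,t]}\|^2\ge c\,\bigl(\alpha^2(s-r)^{1/2}+\beta^2\ell\bigr).
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from \eqref{G1} and \eqref{G3}. Let $L$ be the norm on the left of \eqref{lnd}.

Fix a smooth function $\chi(q,v)\ge0$ that is even in $v$, has compact support in $\{|q|^{1/2}+|v|<1\}$, and satisfies $\chi(0,0)=1$. Let $x_1:=x$, and let $x_2:=-x$ and $x_3:=2-x$ be its reflections in $0$ and $1$. On $[0,T]\times[0,1]$, define
\[
\psi(q,v):=\sum_{k=1}^3\chi\Bigl(\frac{q-t}{\ell^2},\frac{v-x_k}{\ell}\Bigr),\qquad g:=\partial_q\psi-\partial_v^2\psi.
\]
Clearly $\psi(t,x)\ge1$. Since $\ell\le\Delta$ and $|y-x_k|\ge|y-x|$, we have $\psi(s,y)=0$. Since $\ell^2\le t-r$, both $\psi$ and $g$ vanish for $q\le r$. Since $\ell\le1$, the reflections ensure that $\psi$ satisfies the Neumann conditions. Duhamel's formula therefore gives $\langle G^{q,v},g\rangle=\psi(q,v)$ for all $(q,v)$, and so
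\[
\bigl\langle(\alpha G^{s,y}+\beta D)_{[r,t]},\,g\bigr\rangle=\beta\,\psi(t,x).
\]
The function $g$ is bounded by $C\ell^{-2}$ and is supported in a set of area at most $C\ell^3$. Thus $\|g\|\le C\ell^{-1/2}$, and the Cauchy--Schwarz inequality yields $|\beta|\ell^{1/2}\le CL$. Finally, by \eqref{G2} and the triangle inequality,
\[
c\,|\alpha|(s-r)^{1/4}\le\|\alpha G^{s,y}_{[r,s]}\|\le L+|\beta|\,\|D_{[r,s]}\|\le L+C|\beta|\ell^{1/2}\le CL.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t1}(c)}\label{sec62}

Let $\lambda:=(\Delta\wedge1)^{-1/2}$, so that $\lambda\ge1$ and $\lambda^2\asymp1/\Delta$. It suffices to show that the vector
\begin{equation}\label{pair}
\bigl(u(s,y),\ \lambda(u(t,x)-u(s,y))\bigr)
\end{equation}
has a density whose value at $(z,w)\in\R^d\times\R^d$ is at most $Ce^{-|w|^2/C}$. Indeed, the change of variables $z=z_1$, $w=\lambda(z_2-z_1)$ then gives \eqref{twopoint}.

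\medskip
\noindent\emph{Step 1. The interval $[s,t]$.}
Let $\xi:=\iint D_{[s,t]}\,dW$. This is a centered Gaussian vector with covariance $\|D_{[s,t]}\|^2\Id$, independent of $\F_s$. For a constant $\Lambda\ge1$, define
\[
Z:=\Bigl(X(G^{s,y}),\ \lambda\bigl[X(D_{[0,s]})+\Lambda\xi\bigr]\Bigr).
\]
This is \eqref{pair} with $X(D_{[s,t]})$ replaced by $\Lambda\xi$. If $s=t$, the two vectors coincide. If $s<t$, then $D_{[s,t]}=G^{t,x}_{[s,t]}$, and we apply \eqref{above} on the interval $[s,t]$, with $Y=(u(s,y),X(D_{[0,s]}))$. We fix $\Lambda$ so that $2\Lambda^2$ exceeds the constant in \eqref{above}. The function $e^{-|z|^2/C}$ there is then at most a constant times the $N(0,\Lambda^2\Id)$ density. In both cases, the law of \eqref{pair} is at most $C$ times the law of $Z$. So it is enough to bound the density of $Z$.

\medskip
\noindent\emph{Step 2. Freezing before time $s$.}
We check the hypotheses of Proposition \ref{criterion} for $Z$, with $n=2d$, $p=24d$ and
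\[
S_h:={\rm diag}(h\,\Id,\ \bar h\,\Id),\qquad\bar h:=1\wedge\lambda h.
\]
Given $h$, put $r:=s(1-h^4)$, and let $\ell$ be as in Lemma \ref{gram}. Since $s\in I$,
\begin{equation}\label{scales}
(s-r)^{1/2}\asymp h^2,\qquad\lambda^2\ell\asymp\bar h^2.
\end{equation}
Define
\[
Z_h:=\Bigl(X(G^{s,y}_{[0,r]})+X^r(G^{s,y}_{[r,s]}),\ \lambda\bigl[X(D_{[0,r]})+X^r(D_{[r,s]})+\Lambda\xi\bigr]\Bigr).
\]
By Lemma \ref{freeze}(c) and the independence of $\xi$ and $\F_s$, this vector is Gaussian given $\F_r$. For $\alpha,\beta\in\R^d$, the conditional variance of $(\alpha,\beta)\cdot Z_h$ is at least
\[
c\sum_{i=1}^d\Bigl(\|(\alpha_iG^{s,y}+\lambda\beta_iD)_{[r,s]}\|^2+\|\lambda\beta_iD_{[s,t]}\|^2\Bigr)
=c\sum_{i=1}^d\|(\alpha_iG^{s,y}+\lambda\beta_iD)_{[r,t]}\|^2.
\]
By \eqref{lnd} and \eqref{scales}, this is at least $c(h^2|\alpha|^2+\bar h^2|\beta|^2)$. Hence $Z_h$ is a Gaussian mixture above $cS_h^2$.

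Next, $\|G^{s,y}_{[r,s]}\|\le Ch$ by \eqref{G1}, and $\lambda\|D_{[r,s]}\|\le C\bar h$ by Lemma \ref{gram} and \eqref{scales}. Lemma \ref{freeze}(b) therefore gives
\[
\|S_h^{-1}(Z-Z_h)\|_p\le C(s-r)^{1/4}\Bigl(\frac{\|G^{s,y}_{[r,s]}\|}{h}+\frac{\lambda\|D_{[r,s]}\|}{\bar h}\Bigr)\le Ch\le Ch^{1/2}.
\]
Thus Proposition \ref{criterion} applies, with $K$ and $\kappa$ independent of $(s,y)$ and $(t,x)$.

\medskip
\noindent\emph{Step 3. The Gaussian factor.}
Let $Z'$ consist of the last $d$ coordinates of $Z$. By \eqref{G3}, $\lambda\|D\|\le C$. So Lemma \ref{freeze}(a) and the Gaussian tail of $\xi$ give $\P\{|Z'|\ge a\}\le Ce^{-a^2/C}$ for $a\ge0$. By \eqref{mass}, the density $f$ of $Z$ satisfies
\[
f(z,w)\le C\,\P\{|Z'|\ge|w|-1\}^{6/13}\le Ce^{-|w|^2/C}.
\]
In view of Step 1, this completes the proof of Theorem \ref{t1}. \qed

\section{Appendix}

The following bounds are classical (see \cite{W,BMS}). We include their proof for completeness.

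\begin{lem}
For $0\le r\le s\le t\le T$ and $x,y\in[0,1]$,
\begin{gather}
s-r\le\|G^{t,x}_{[r,s]}\|^2\le C(s-r)^{1/2},\label{G1}\\
\|G^{t,x}_{[r,t]}\|^2\ge c\,(t-r)^{1/2},\label{G2}\\
\|G^{t,x}-G^{s,y}\|^2\le C\Delta.\label{G3}
\end{gather}
\end{lem}

\begin{proof}
The Neumann kernel has the two expansions
\begin{align*}
G_q(x,v)&=1+2\sum_{k\ge1}e^{-\pi^2k^2q}\cos(\pi kx)\cos(\pi kv)\\
&=\frac1{\sqrt{4\pi q}}\sum_{k\in\mathbb Z}\Bigl(e^{-(x-v+2k)^2/(4q)}+e^{-(x+v+2k)^2/(4q)}\Bigr),
\end{align*}
and $\int_0^1G_q(x,v)^2\,dv=G_{2q}(x,x)$. For $0<q\le T$, the first expansion gives $1\le G_{2q}(x,x)\le Cq^{-1/2}$, and the second gives $G_{2q}(x,x)\ge(8\pi q)^{-1/2}$. Integration in time yields \eqref{G1} and \eqref{G2}.

In \eqref{G3}, the interval $[s,t]$ contributes at most $C(t-s)^{1/2}$, by \eqref{G1}. By Parseval's identity and the inequality $1-e^{-a}\le\sqrt a$, the interval $[0,s]$ contributes at most
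\[
\sum_{k\ge1}\frac{\bigl(e^{-\pi^2k^2(t-s)}\cos(\pi kx)-\cos(\pi ky)\bigr)^2}{\pi^2k^2}
\le\sum_{k\ge1}\min(\Delta^2,k^{-2})\le2\Delta.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} V.~Bally and L.~Caramellino, Convergence and regularity of probability laws by using an interpolation method, \emph{Ann. Probab.} {\bf 45} (2017), 1110--1159.

\bibitem{BMS} V.~Bally, A.~Millet and M.~Sanz-Sol\'e, Approximation and support theorem in H\"older norm for parabolic stochastic partial differential equations, \emph{Ann. Probab.} {\bf 23} (1995), 178--222.

\bibitem{BP} V.~Bally and E.~Pardoux, Malliavin calculus for white noise driven parabolic SPDEs, \emph{Potential Anal.} {\bf 9} (1998), 27--64.

\bibitem{DKN07} R.~C.~Dalang, D.~Khoshnevisan and E.~Nualart, Hitting probabilities for systems of non-linear stochastic heat equations with additive noise, \emph{ALEA} {\bf 3} (2007), 231--271; arXiv:math/0702710.

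\bibitem{DKN09} R.~C.~Dalang, D.~Khoshnevisan and E.~Nualart, Hitting probabilities for systems of non-linear stochastic heat equations with multiplicative noise, \emph{Probab. Theory Related Fields} {\bf 144} (2009), 371--427. Statements are quoted from arXiv:0704.1312.

\bibitem{DNP} R.~C.~Dalang, D.~Nualart and F.~Pu, Sharp upper bounds on hitting probabilities for the solution to the stochastic heat equation on the line, arXiv:2508.11859 (2025).

\bibitem{DP} R.~C.~Dalang and F.~Pu, Optimal lower bounds on hitting probabilities for non-linear systems of stochastic fractional heat equations, \emph{Stochastic Process. Appl.} {\bf 131} (2021), 359--393; arXiv:1810.05386.

\bibitem{DR} A.~Debussche and M.~Romito, Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise, \emph{Probab. Theory Related Fields} {\bf 158} (2014), 575--596.

\bibitem{FS} E.~B.~Fabes and D.~W.~Stroock, A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash, \emph{Arch. Rational Mech. Anal.} {\bf 96} (1986), 327--338.

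\bibitem{FP} N.~Fournier and J.~Printems, Absolute continuity for some one-dimensional processes, \emph{Bernoulli} {\bf 16} (2010), 343--360.

\bibitem{KH} A.~Kohatsu-Higa, Lower bounds for densities of uniformly elliptic random variables on Wiener space, \emph{Probab. Theory Related Fields} {\bf 126} (2003), 421--457.

\bibitem{LM} R.~Li and D.~Milesis, Gaussian fluctuations of measurable observables of stochastic partial differential equations, arXiv:2612.17288 (2026).

\bibitem{P} L.~D.~Pitt, Local times for Gaussian vector fields, \emph{Indiana Univ. Math. J.} {\bf 27} (1978), 309--330.

\bibitem{R} M.~Romito, A simple method for the existence of a density for stochastic evolutions with rough coefficients, \emph{Electron. J. Probab.} {\bf 23} (2018); arXiv:1707.05042.

\bibitem{S} I.~Shigekawa, \emph{Stochastic Analysis}, Translations of Mathematical Monographs {\bf 224}, American Mathematical Society, 2004.

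\bibitem{W} J.~B.~Walsh, An introduction to stochastic partial differential equations, in \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. {\bf 1180}, Springer, 1986, 265--439.

\end{thebibliography}

\end{document}
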